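\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{property}[theorem]{Property}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\one}{\vec{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ADV}{\mathrm{ADV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Harmonic}{\textnormal{\textsc{Harmonic}}\xspace}

\title{The \Harmonic $k$-Server Algorithm Is $k^4$-Competitive:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online $k$-server problem, each request is a point of a metric space to which one of $k$ servers must be sent. The \Harmonic algorithm picks that server at random, weighting each by the reciprocal of its distance to the request. Huang (2026) recently showed that \Harmonic is $2k^4$-competitive against adaptive online adversaries, the first polynomial bound. We give a shorter proof, which also lowers the ratio to $k^4$. We keep Huang's potential, with different constants, and derive the bounds for both players from a single inequality on electrical currents. The proof needs no energy minimization, no combinatorial analysis of flows, and no bound on voltage differences.
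\end{abstract}

\section{Introduction}\label{sec:introduction}
In the $k$-server problem~\cite{MMS90}, requests arrive one at a time at points of a metric space $(V,d)$. An online algorithm controls $k$ servers and must bring one of them to each request before it sees the next. It pays the distance that its servers travel. The best deterministic competitive ratio is now known to be $k$~\cite{MMS90,CKZ26}. It is attained by the work function algorithm, whose decisions depend on the entire request history.

The \Harmonic algorithm of Raghavan and Snir~\cite{RS94} looks only at the current distances from its servers to the request. Its ratio is at least $k(k+1)/2$~\cite{RS94}, which is conjectured to be the true value. For over three decades the known upper bounds were exponential~\cite{Grove91,BG00}. Then Huang~\cite{Huang26} proved a ratio of $2k^4$ using an electrical potential.

We simplify Huang's proof and, as a by-product, halve the ratio.

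\begin{theorem}\label{thm:main}
For every $k\ge1$ and every metric space, \Harmonic is $k^4$-competitive against adaptive online adversaries.
\end{theorem}

The potential is Huang's. It treats the adversary's locations as a resistor network, assigns each online server to one of them, and adds an electrical term to the total assignment distance. The analysis in~\cite{Huang26} has two separate parts. The first is an inequality on the currents entering the requested vertex, which shows that the potential drops when \Harmonic moves. The second is a stability theory for minimum-energy flows. It orders the vertices along the acyclic flow, bounds the flow across cuts, and deduces bounds on voltage differences and on changes in energy. The energy bound handles the adversary's moves, and the voltage bound handles online servers that are not at their assigned locations.

Two observations remove the second part altogether.

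First, the current inequality handles the adversary too. In its general form it holds for arbitrary voltages and has a sum of squared currents on its right-hand side. The online analysis discards that sum, but it is exactly the quantity that governs how the potential reacts when an adversary server moves.

Second, no voltage bound is needed. The potential is a minimum of Lipschitz functions of the online positions, so it is Lipschitz by construction. This is enough to pass from assigned positions to actual ones, in one line and for any weight on the assignment distance. The weight is then free to be smaller, which contributes to the better ratio.

With these changes, the only electrical fact we use is summation by parts. We prove everything needed for Theorem~\ref{thm:main} and invoke no result of~\cite{Huang26}.

\paragraph{Organization.} Section~\ref{sec:preliminaries} fixes the model and notation, and Section~\ref{sec:warmup} treats a single triangle. Section~\ref{sec:motivation} defines the potential and proves the current inequality and a bound for one serving move. Section~\ref{sec:analysis} deduces the theorem.

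\subsection{Related Work}
The closest work is~\cite{Huang26}, and we take the following from it. The potential is the one defined there, up to constants; the Green's function form that we use appears in a remark in its Section~4.2. Our Claim~\ref{clm:serving} is its Claim~4.2, and our Lemma~\ref{lem:triangle} is a symmetric restatement of its Claim~5.2. The inequality~\eqref{eq:current} is implicit, for one particular voltage vector, in the proof of its Lemma~5.1, and our final online estimate follows that lemma. The new steps are the use of~\eqref{eq:current} for adversary moves and the proof of Lemma~\ref{lem:one-move}. They replace Lemmas~4.1, 4.3 and~4.4 of~\cite{Huang26}.

The conjectured ratio $k(k+1)/2$ is known for two servers~\cite{CL92,CS00}, and for an adversary that waits for \Harmonic to match its configuration before moving again~\cite{BCNR02}. The latter proof uses the correspondence between random walks and electrical networks~\cite{DS84}, which was applied to server problems in~\cite{CDRS93}. Producing a Lipschitz function by minimizing a value plus a multiple of the distance is a classical device~\cite{McShane34}.

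\section{Preliminaries}\label{sec:preliminaries}
Write $X=(x_1,\ldots,x_k)$ and $Y=(y_1,\ldots,y_k)$ for the online and adversary configurations. A configuration \emph{covers} a point if it has a server there. If $X$ covers the request $r$, \Harmonic stays put. Otherwise it moves server $\ell$ to $r$ with probability $1/(Z\,d(x_\ell,r))$, where $Z=\sum_m1/d(x_m,r)$. We call the resulting configuration $X^{\ell\to r}$.

In each round, an \emph{adaptive online adversary} sees the past, chooses a request, and covers it with its own servers. Then \Harmonic responds. We say that \Harmonic is $\rho$-competitive if its expected cost over any finite number of rounds is at most $\rho$ times the adversary's expected cost, plus a constant determined by the metric and the initial configurations.

\paragraph{Distinct Adversary Locations.}
By the usual laziness argument~\cite{MMS90}, we may assume that the $y_i$ are always distinct and that at most one of them moves per round. Indeed, replace a given adversary by one that issues the same requests but starts at $k$ fixed distinct points, adding points to $V$ if it has too few. The new adversary moves only when it does not cover the request. It then uses a server whose counterpart in the old adversary is at the request. Its locations therefore stay distinct. The total distance between counterparts rises by at most the old adversary's cost and falls by exactly the new one's. So the new cost exceeds the old by at most a constant.

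\paragraph{Potential Function Framework.}
We look for a potential $\Phi(X,Y)\in[0,\infty)$ and constants $\alpha,\gamma>0$ with two properties.

\begin{property}[Adversary Movement]\label{prop:adversary}
If $Y'$ arises from $Y$ by moving one server a distance $\delta$, then $\Phi(X,Y')-\Phi(X,Y)\le\alpha\delta$.
\end{property}

\begin{property}[Online Movement]\label{prop:online}
If $Y$ covers $r$ and $X$ does not, then
\[
  \sum_{\ell=1}^k\frac{\Phi(X,Y)-\Phi(X^{\ell\to r},Y)}{d(x_\ell,r)}\ge\gamma.
\]
\end{property}

\begin{lemma}[Potential Criterion]\label{lem:criterion}
If both properties hold, then \Harmonic is $(k\alpha/\gamma)$-competitive.
\end{lemma}
\begin{proof}
On an uncovered request, \Harmonic pays $k/Z$ in expectation, and its move lowers $\Phi$ by at least $\gamma/Z$ in expectation. On a covered request it does not move. Let $\ALG_t$ and $\ADV_t$ be the two costs in round $t$, and let $\Phi_t$ be the potential after that round. Including the adversary's move, we get
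\[
  \E[\Phi_t]+\tfrac{\gamma}{k}\,\E[\ALG_t]\le\E[\Phi_{t-1}]+\alpha\,\E[\ADV_t].
\]
Chaining these inequalities and dropping the nonnegative final potential gives $\frac\gamma k\sum_t\E[\ALG_t]\le\Phi_0+\alpha\sum_t\E[\ADV_t]$.
\end{proof}

\paragraph{Electrical Notation.}
Fix $Y$ and let $d_{ij}=d(y_i,y_j)$. For \emph{voltages} $\vec h\in\mathbb R^k$, define the \emph{currents} $F$ and the \emph{Laplacian} $L$ by
\[
  F_{ij}=\frac{h_i-h_j}{d_{ij}}\quad(i\ne j),\qquad F_{ii}=0,\qquad (L\vec h)_i=\sum_jF_{ij}.
\]
Since $F_{ji}=-F_{ij}$, every $\vec g\in\mathbb R^k$ satisfies the summation by parts formula
\begin{equation}\label{eq:parts}
  \vec g^\top L\vec h=\sum_{i<j}F_{ij}\,(g_i-g_j).
\end{equation}
Hence $L$ is symmetric and positive semidefinite, and its kernel is spanned by the all-ones vector $\one$. The \emph{Green's function} $G$ is the pseudoinverse of $L$. It is symmetric and positive semidefinite, $G\one=\vec 0$, and $LG\vec b=\vec b-\bar b\one$, where $\bar b$ is the mean of the entries of $\vec b$. We write $\vec e_i$ for the standard basis vectors and $\|\cdot\|$ for the Euclidean norm.

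\section{Warmup: Currents Around a Triangle}\label{sec:warmup}
The triangle inequality restricts the currents that voltages can induce on three vertices.

\begin{lemma}[Three Currents]\label{lem:triangle}
For any voltages and any distinct $s,i,j$,
\[
  F_{si}F_{ij}+F_{ij}F_{js}+F_{js}F_{si}\le0.
\]
\end{lemma}
\begin{proof}
Put $u=F_{si}$, $v=F_{ij}$, $w=F_{js}$, and suppose that $T=uv+vw+wu>0$. Then $(u+v)(w+u)=u^2+T$ and $(u+v)(v+w)=v^2+T$ are positive. So $u+v$, $v+w$ and $w+u$ are nonzero and have the same sign. The voltage drops around the triangle sum to zero, so
\begin{align*}
  0&=2(d_{si}u+d_{ij}v+d_{js}w)\\
   &=(d_{si}+d_{ij}-d_{js})(u+v)+(d_{ij}+d_{js}-d_{si})(v+w)+(d_{js}+d_{si}-d_{ij})(w+u).
\end{align*}
The three coefficients are nonnegative and have a positive sum, so the last line is nonzero. This is a contradiction.
\end{proof}

\section{The Potential and Its Motivation}\label{sec:motivation}
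An \emph{assignment} is any map $f:[k]\to[k]$, where $[k]=\{1,\ldots,k\}$. It sends online server $\ell$ to the location $y_{f(\ell)}$. Its vector of counts is $\vec q=\sum_\ell\vec e_{f(\ell)}$. With $K=1+k/2$, define
\begin{align}
  \U_Y(f)&=\sum_{1\le\ell\le m\le k}G_{f(\ell),f(m)}
  =\frac12\Bigl(\vec q^\top G\vec q+\sum_{\ell}\vec e_{f(\ell)}^\top G\vec e_{f(\ell)}\Bigr),\label{eq:U}\\
  \Phi(X,Y)&=\min_f\Bigl\{\U_Y(f)+K\sum_\ell d(x_\ell,y_{f(\ell)})\Bigr\}.\notag
\end{align}
The potential is finite, and it is nonnegative because $G$ is positive semidefinite.

The point of this definition is that a serving move changes $\U_Y$ by a voltage difference. Each summand in Property~\ref{prop:online} can then be compared with a current into the requested vertex. Section~\ref{sec:current} bounds such currents, and Section~\ref{sec:one-move} makes the comparison.

\subsection{The Current Inequality}\label{sec:current}
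We add up Lemma~\ref{lem:triangle} over the triangles through one vertex.

\begin{lemma}[Current Inequality]\label{lem:current}
For any voltages $\vec h$, with $\vec a=L\vec h$, and any $s\in[k]$,
\begin{equation}\label{eq:current}
  2\sum_ia_iF_{is}+a_s^2\ge3\sum_iF_{is}^2.
\end{equation}
Consequently,
\begin{equation}\label{eq:squares}
  \sum_iF_{is}^2\le\tfrac12\|\vec a\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Sum $F_{si}F_{ij}+F_{ij}F_{js}+F_{js}F_{si}$ over all $(i,j)\in[k]^2$. The rows of $F$ sum to $\vec a$ and its columns sum to $-\vec a$, so the total is
\[
  \sum_iF_{si}a_i-\sum_ja_jF_{js}-a_s^2=-2\sum_ia_iF_{is}-a_s^2.
\]
Now bound the same sum term by term. Pairs with $s,i,j$ distinct contribute at most $0$, by Lemma~\ref{lem:triangle}. For each $i\ne s$, the pairs $(i,i)$, $(i,s)$ and $(s,i)$ contribute $-F_{is}^2$ each. The pair $(s,s)$ contributes $0$. This proves~\eqref{eq:current}.

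For~\eqref{eq:squares}, recall that $F_{ss}=0$ and use $2a_iF_{is}\le a_i^2+F_{is}^2$ for $i\ne s$. The left side of~\eqref{eq:current} is then at most $\|\vec a\|^2+\sum_iF_{is}^2$.
\end{proof}

\subsection{One Serving Move}\label{sec:one-move}
Suppose that the request $r=y_s$ is not covered by $X$. Let $f$ attain the minimum in $\Phi(X,Y)$, and let $\vec q$ be its counts. In this subsection, $F$ denotes the currents of the voltages
\[
  \vec h=G(\vec q+\vec e_s).
\]

\begin{claim}[Serving Identity]\label{clm:serving}
Reassigning a server from $i$ to $s$ decreases $\U_Y$ by exactly $h_i-h_s$.
\end{claim}
\begin{proof}
The terms $G_{f(\ell),f(m)}$ that involve this server sum to $(G\vec q)_i=h_i-G_{is}$ before the change. Afterward they sum to $(G(\vec q-\vec e_i+\vec e_s))_s=h_s-G_{si}$. The other terms do not change.
\end{proof}

\begin{lemma}[One Move]\label{lem:one-move}
For every online server $\ell$,
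\[
  \frac{\Phi(X,Y)-\Phi(X^{\ell\to r},Y)}{d(x_\ell,r)}\ge
  \begin{cases}
    F_{f(\ell),s}&\text{if }f(\ell)\ne s,\\
    K&\text{if }f(\ell)=s.
  \end{cases}
\]
\end{lemma}
\begin{proof}
Let $D$ be the numerator, and put $i=f(\ell)$, $t=d(x_\ell,r)>0$ and $u=d(x_\ell,y_i)$. We have
\[
  D\ge h_i-h_s+Ku\qquad\text{and}\qquad |D|\le Kt.
\]
The first bound comes from assigning the moved server to $s$ and applying Claim~\ref{clm:serving}. The second holds because the move changes the value of every assignment by at most $Kt$.

If $i=s$, then $u=t$ and the first bound reads $D\ge Kt$. Otherwise $|d_{is}-t|\le u$ by the triangle inequality, so
\[
  d_{is}D=tD+(d_{is}-t)D\ge t(h_i-h_s+Ku)-uKt=t(h_i-h_s).
\]
Divide by $t\,d_{is}$.
\end{proof}

\section{Competitive Analysis}\label{sec:analysis}
We establish the two properties with
\[
  \alpha=\frac{k(2k+1)}2,\qquad \gamma=\frac{2k+1}{2k^2}.
\]
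The adversary's move is handled by~\eqref{eq:squares}, and the online move by~\eqref{eq:current}.

\begin{proof}[Proof of Property~\ref{prop:adversary}]
Suppose that $y_s$ moves a distance $\delta$, and use primes for the network on $Y'$. Take any $\vec b\in\mathbb R^k$. Let $\vec h=G\vec b$ and $\vec h'=G'\vec b$, with currents $F$ and $F'$ in their respective networks. Then $L\vec h=L'\vec h'=\vec a$, where $\vec a=\vec b-\bar b\one$. Both voltage vectors are orthogonal to $\one$, so~\eqref{eq:parts} gives
\[
  \vec b^\top(G'-G)\vec b=\vec a^\top\vec h'-\vec a^\top\vec h
  =(\vec h')^\top L\vec h-\vec h^\top L'\vec h'
  =\sum_{i<j}(d'_{ij}-d_{ij})F_{ij}F'_{ij}.
\]
Only distances from $y_s$ change, each by at most $\delta$. By Cauchy--Schwarz and~\eqref{eq:squares} in both networks,
\[
  \vec b^\top(G'-G)\vec b\le\delta\sum_i|F_{is}F'_{is}|\le\frac\delta2\,\|\vec b-\bar b\one\|^2.
\]

Now keep an assignment $f$ that attains $\Phi(X,Y)$, and apply this bound to each quadratic form in~\eqref{eq:U}. Since $\|\vec q-\one\|^2=\|\vec q\|^2-k\le k^2-k$ and $\|\vec e_i-\one/k\|^2=1-1/k$, the term $\U_Y(f)$ grows by at most $(k^2-1)\delta/4$. The distance term grows by at most $Kk\delta$. Therefore
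\[
  \Phi(X,Y')-\Phi(X,Y)\le\Bigl(\frac{k^2-1}4+\frac{k^2+2k}2\Bigr)\delta
  =\Bigl(\alpha-\frac{(k-1)^2}4\Bigr)\delta\le\alpha\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Property~\ref{prop:online}]
Take $s$, $\vec q$, $\vec h$ and $F$ as in Section~\ref{sec:one-move}, and let $\lambda=1+1/k$. Then $\vec a=L\vec h=\vec q+\vec e_s-\lambda\one$. Since $F_{ss}=0$ and $\sum_iF_{is}=-a_s$, we have $\sum_ia_iF_{is}=\sum_iq_iF_{is}+\lambda a_s$. The left side of~\eqref{eq:current} is nonnegative, so
\[
  2\sum_iq_iF_{is}\ge-2\lambda a_s-a_s^2=\lambda^2-(a_s+\lambda)^2=\lambda^2-(q_s+1)^2.
\]
Summing Lemma~\ref{lem:one-move} over the servers and substituting $K=1+k/2$ gives
\[
  \sum_{\ell=1}^k\frac{\Phi(X,Y)-\Phi(X^{\ell\to r},Y)}{d(x_\ell,r)}
  \ge\sum_iq_iF_{is}+Kq_s
  \ge\frac{\lambda^2-1}2+\frac{q_s(k-q_s)}2.
\]
The first term on the right equals $\gamma$, and the second is nonnegative because $0\le q_s\le k$.
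\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:criterion}. The ratio is $k\alpha/\gamma=k^4$.
\end{proof}

\section{Conclusion and Discussion}
One inequality on currents is enough to show that \Harmonic is $k^4$-competitive. The conjectured ratio $k(k+1)/2$ remains open. Both contributions to $\alpha$ reach order $k^2$ in our estimates because nearly all online servers may be assigned to one location. A potential that grows more slowly than quadratically in the assigned counts is therefore a natural candidate for lowering the exponent.

\end{document}
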